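\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Lev}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On the Calder\'on problem with sources and receivers at a positive distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on any smooth compact manifold of dimension at least three, the measurements exchanged within a small cluster of three separated electrodes determine the Dirichlet-to-Neumann map on a piece of one of them. Two interlaced sets suffice if the medium is known in a half-ball under one of them. Combined with a recent theorem for local data, this gives uniqueness for smooth metrics and conductivities. The proof uses an even weight, as in Isakov's reflection argument, and does not restrict the shape of the boundary.
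\end{abstract}

\section*{Introduction}
Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n\geq3$, and let $q\in L^\infty(M)$. We always assume that $0$ is not a Dirichlet eigenvalue of $L=-\Delta_g+q$. The Dirichlet-to-Neumann map is $\Lambda\varphi=\partial_\nu u$, where $\nu$ is the outward unit normal and
\[ Lu=0\ \text{ in } M,\qquad u=\varphi\ \text{ on }\partial M. \]
Given open sets $\Gamma,\Gamma'\subset\partial M$, which we call electrodes, the \emph{data from $\Gamma$ to $\Gamma'$} are the map $\varphi\mapsto\Lambda\varphi|_{\Gamma'}$ on $C^\infty_c(\Gamma)$.

We study the Calder\'on problem with data on disjoint sets \cite{KS2,DKN}, in the case where every receiver is at a positive distance from its source. The singularity of the kernel of $\Lambda$ is then invisible, so even boundary determination is unavailable. We ask whether an arbitrary body carries separated electrodes that determine its coefficients.

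Every smooth boundary is almost flat at small scales. The next definition makes this precise. We write $U_R=\{x\in\R^n:|x|<R,\ x_n>0\}$ and identify $\{x_n=0\}$ with $\R^{n-1}$.

\begin{definition}
Two triples $(M_j,g_j,q_j)$, $j=1,2$, form an \emph{$(R,\delta)$-flat pair} if each $M_j$ is given a boundary chart, with image containing $\overline{U_R}$, in which
\begin{equation}\label{flat}
g_j=r^2\Big(dx_n^2+\sum_{\alpha,\beta<n}(h_j)_{\alpha\beta}\,dx_\alpha dx_\beta\Big),\qquad |h_j-I|+|\nabla h_j|\leq\delta\ \text{ on }\overline{U_R}.
\end{equation}
Here $r>0$ is a constant common to both charts, and we require $h_1=h_2$ on the flat face of $U_R$.
\end{definition}

The charts identify a piece of $\partial M_1$ with a piece of $\partial M_2$. For open subsets of this piece, we write $\Gamma\sim\Gamma'$ if the two triples have the same data from $\Gamma$ to $\Gamma'$. This relation is symmetric.

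\begin{theorem}\label{three}
Let $\Gamma_1,\Gamma_2,\Gamma_3\subset\R^{n-1}$ be any non-empty, bounded, pairwise disjoint open sets. There are $R,\delta>0$ and a disc $\Gamma\subset\Gamma_1$, depending only on these sets, with the following property. If an $(R,\delta)$-flat pair satisfies
\[ \Gamma_1\sim\Gamma_2,\qquad\Gamma_1\sim\Gamma_3,\qquad\Gamma_2\sim\Gamma_3, \]
and the two boundaries have the same mean curvature on $\Gamma_1$, then $\Gamma\sim\Gamma$.
\end{theorem}

For a single set of sources and a single set of receivers we need a condition on their position.

\begin{definition}
Two non-empty, bounded, disjoint open sets $\Gamma_D,\Gamma_N\subset\R^{n-1}$ are \emph{interlaced} if no non-zero polynomial $c_0|z|^2+c\cdot z+c_1$ is $\leq0$ on $\Gamma_D$ and $\geq0$ on $\Gamma_N$.
\end{definition}

For example, take four disjoint discs with centres on a line, however small, and assign them alternately to $\Gamma_D$ and $\Gamma_N$ (see Subsection \ref{geometry}).

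\begin{theorem}\label{two}
Let $\Gamma_D,\Gamma_N$ be interlaced, and let $V\subset\{x_n>0\}$ be any open half-ball whose flat face $\Gamma$ lies in $\Gamma_N$. There are $R,\delta>0$, depending only on $\Gamma_D,\Gamma_N,V$, with the following property. If an $(R,\delta)$-flat pair satisfies $\Gamma_D\sim\Gamma_N$, and $g_1=g_2$, $q_1=q_2$ in $V$, then $\Gamma\sim\Gamma$.
\end{theorem}

In both theorems the constants are independent of the potentials and of the manifolds outside the charts. Thus data on separated sets determine local data, and any uniqueness theorem for local data on arbitrary patches can be applied. We use the following one, from a recent preprint.

\begin{theoremA}[\cite{OA}]
Let $g_1,g_2$ be smooth metrics on a compact connected manifold $M$ with boundary, $n\geq3$, and let $\Gamma\subset\partial M$ be non-empty and open. If the Dirichlet energy forms of the harmonic extensions agree for boundary values supported in $\Gamma$, then $g_1=F^*g_2$ for a diffeomorphism $F$ that is the identity on $\Gamma$.
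\end{theoremA}

The next two corollaries depend on Theorem A. Theorems \ref{three} and \ref{two} do not.

Fix a manifold $M$, a chart of $\partial M$ centred at any point, and a constant $E\geq1$. A smooth metric is \emph{admissible} if its boundary normal coordinates over this chart are defined on $\overline{U_{1/E}}$ and its tangential part satisfies $h(0)=I$ and $|\nabla h|\leq E$ there. Every smooth metric is admissible for a suitable chart and a suitable $E$.

\begin{corollary}\label{metrics}
Fix sets as in Theorem \ref{three} or as in Theorem \ref{two}. There is $r_0>0$, depending only on them and on $E$, such that the following holds for $0<r<r_0$. Let $g_1,g_2$ be admissible metrics that induce the same metric on the boundary chart, and let $q_1=q_2=0$. Assume, respectively, that
\begin{itemize}
\item[(i)] $r\Gamma_i\sim r\Gamma_k$ for $i<k$, and the mean curvatures agree on $r\Gamma_1$; or
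\item[(ii)] $r\Gamma_D\sim r\Gamma_N$, and $g_1=g_2$ in $rV$ in boundary normal coordinates.
\end{itemize}
Then $g_1=F^*g_2$ for a diffeomorphism $F$ that is the identity on the electrodes.
\end{corollary}

The hypothesis on the mean curvature cannot be dropped. If $c>0$ equals $1$ on the boundary chart and $c^{n-2}$ is harmonic, then $g$ and $c^4g$ have the same data on disjoint electrodes \cite{DKN}. Our hypothesis excludes this gauge.

For the equation $\nabla\cdot(\gamma\nabla u)=0$, with measurements $\gamma\partial_\nu u$, no a priori bound is needed.

\begin{corollary}\label{conductivities}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded connected smooth domain. Fix a boundary chart in which the Euclidean metric is admissible, and electrodes as in Corollary \ref{metrics}. Let $\gamma_1,\gamma_2\in C^\infty(\overline\Omega)$ be positive, equal on the electrodes, and have the same data between distinct electrodes. Assume that $\partial_\nu\gamma_1=\partial_\nu\gamma_2$ on $r\Gamma_1$ in case (i), and that $\gamma_1=\gamma_2$ in $rV$ in case (ii). Then $\gamma_1=\gamma_2$ in $\Omega$.

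If $\Omega$ is a ball, the three electrodes in case (i) may be any disjoint non-empty open subsets of $\partial\Omega$.
\end{corollary}

We do not decide whether the knowledge of the medium in $V$ can be removed from Theorem \ref{two}, nor what happens for distant electrodes on a general manifold.

In the plane, Imanuvilov, Uhlmann and Yamamoto \cite{IUY} recovered a potential from four alternating arcs. For $n\geq3$, the Carleman method of \cite{BuU,KSU} needs sources and receivers that together cover the boundary. Its refinement in \cite{KS1} allows them to be disjoint when they are complementary up to a null set. Theorem A measures on the same set where the sources act. Coefficients known near the whole boundary were treated in \cite{AU}. In Theorem \ref{two}, by contrast, the known region need not connect $\Gamma_N$ to $\Gamma_D$. Daud\'e, Kamran and Nicoleau \cite{DKN} showed that two arbitrary disjoint sets do not suffice, even modulo the gauge above. For the wave equation, where all frequencies are available, Lassas and Oksanen \cite{LO} proved uniqueness from the data exchanged among three sets. The scheme of measurements in Theorem \ref{three} is theirs.

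We take the use of an even weight and of the Kelvin transform from the argument of Isakov \cite{I}, which was extended to Maxwell's equations in \cite{COS} and made quantitative for them by Caro \cite{C}. There, a reflection produces exponentially growing solutions that vanish on an inaccessible plane, and the Kelvin transform passes from planes to spheres. The reflection respects the growth because the weight is even. As observed in \cite{KS1}, the same symmetry cancels the boundary term of a Carleman estimate.

We apply this to an even logarithmic weight, whose poles are placed on two electrodes by a Kelvin transform. Curvature, and the unknown remainder of the manifold, cost a factor $e^{\varepsilon\tau}$. Such a loss would ruin the usual passage to the limit in an integral identity. We use the solutions instead to transfer an approximating sequence from one manifold to the other, and for this the loss is harmless. The transfer is in the spirit of the cross theorems for separately analytic functions \cite{JP}. Logarithmic weights come from \cite{KSU}, and the use of two weights to get around critical points comes from \cite{Bur}.

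Section 1 collects preliminaries. In Section 2 we construct the special solutions and prove the two theorems. In Section 3 we deduce the corollaries by a dilation or a Kelvin transform.

\section{Preliminaries}
We write $D(a,\rho)$ for the open disc in $\R^{n-1}$ with centre $a$ and radius $\rho$. Norms without a subscript are $L^2$ norms, and all pairings are bilinear. Replacing $g_j,q_j$ by $r^{-2}g_j,r^2q_j$ multiplies both maps $\Lambda_j$ by $r$. We may therefore take $r=1$ in \eqref{flat}.

\subsection{The solution operators}
Let $G:L^2(M)\to H^2(M)\cap H^1_0(M)$ be the inverse of $L$. It is symmetric. The Poisson operator $P$ extends to a bounded map $L^2(\partial M)\to L^2(M)$ through Green's formula
\begin{equation}\label{green}
\int_M f\,P\varphi\,dV=-\int_{\partial M}\varphi\,\partial_\nu Gf\,dS .
\end{equation}

We shall use two standard facts. First, if $O$ is relatively open in $M$, $O'\Subset O$, and $u=0$ on $O\cap\partial M$, then
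\begin{equation}\label{elliptic}
\norm{u}_{H^2(O')}\leq C\big(\norm{u}_{L^2(O)}+\norm{Lu}_{L^2(O)}\big).
\end{equation}
By approximation, this applies to $u=Gf-P\varphi$ whenever $\varphi\in L^2(\partial M)$ vanishes on $O\cap\partial M$. Hence an $L^2$ limit of solutions vanishing on a piece of the boundary is again such a solution, and the normal derivatives converge locally on that piece. Also, if $\Gamma\sim\Gamma'$ and the closures are disjoint, then $\Lambda_1\varphi=\Lambda_2\varphi$ on $\Gamma'$ for every $\varphi\in L^2(\Gamma)$.

Second, unique continuation holds \cite[Section 17.2]{H}. A solution of $Lu=0$ in a connected open set is zero if it vanishes on a non-empty open subset, or if its Cauchy data vanish on a non-empty open piece of $\partial M$.

\subsection{A Carleman estimate}
Let $\psi$ be a real function on a subset of $\R^n$. Where $\nabla\psi\neq0$, set $\omega=\nabla\psi/|\nabla\psi|$ and
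\[ \Lev\psi=\min\{\psi''(\omega,\omega)+\psi''(\xi,\xi):\ |\xi|=1,\ \xi\perp\omega\}. \]
The condition $\Lev\psi>0$ is H\"ormander's. We recall the proof of the corresponding estimate, because we need its uniformity in the metric.

\begin{lemma}\label{carleman}
Let $\psi$ be smooth near a compact set $K\subset\{x_n\geq0\}$, with $\nabla\psi\neq0$ and $\Lev\psi>0$ on $K$. There are $\delta,C,\tau_0>0$ such that
\[ \tau^3\norm{e^{\tau\psi}v}^2+\tau\norm{e^{\tau\psi}\nabla v}^2\leq C\norm{e^{\tau\psi}\Delta_gv}^2+C\tau\int_{\{x_n=0,\ \partial_n\psi<0\}}|e^{\tau\psi}\partial_nv|^2 \]
whenever $g$ satisfies \eqref{flat} near $K$, $\tau\geq\tau_0$, and $v\in H^2(\{x_n>0\})$ is supported in $K$ and vanishes on $x_n=0$.
\end{lemma}

\begin{proof}
We may assume that $v$ is real. Put $z=e^{\tau\psi}v$ and $\norm z_\tau^2=\norm{\nabla z}^2+\tau^2\norm z^2$. Let $2c=\min_K\Lev\psi$, $\mu=c-\psi''(\omega,\omega)$, and
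\begin{align*}
Sz&=\partial_i(g^{ik}\partial_kz)+\tau^2g^{ik}\partial_i\psi\,\partial_k\psi\,z,\\
Az&=-2\tau g^{ik}\partial_i\psi\,\partial_kz+\tau(2\mu-\Delta\psi)z.
\end{align*}
Then $\norm{e^{\tau\psi}\Delta_gv-Sz-Az}\leq C\norm z_\tau$. We integrate by parts, using $z=0$ and $g^{in}=\delta^{in}$ on $x_n=0$. At most one derivative falls on $g$, so
\begin{align*}
\int Sz\,Az\,dx={}&2\tau\int\big(\psi''(\nabla z,\nabla z)-\mu|\nabla z|^2+c\tau^2|\nabla\psi|^2z^2\big)\,dx\\
&+\tau\int_{x_n=0}\partial_n\psi\,|\partial_nz|^2+O\big((1+\delta\tau)\norm z_\tau^2\big).
\end{align*}
On $\omega^\perp$ we have $\psi''-\mu I\geq cI$. Hence, for every $\xi\in\R^n$,
\[ \psi''(\xi,\xi)-\mu|\xi|^2\geq\tfrac c2|\xi|^2-C(\nabla\psi\cdot\xi)^2. \]
Moreover $\tau\norm{\nabla\psi\cdot\nabla z}^2\leq C\tau^{-1}\norm{Az}^2+C(1+\delta\tau)\norm z^2_\tau$. For small $\delta$ and large $\tau$ it follows that
\[ \norm{Sz+Az}^2\geq2\int Sz\,Az\,dx+\norm{Az}^2\geq c'\tau\norm z_\tau^2+2\tau\int_{x_n=0}\partial_n\psi\,|\partial_nz|^2 \]
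with $c'>0$. This implies the estimate.
\end{proof}

\subsection{About the geometry of the electrodes}\label{geometry}
For distinct $a,b\in\R^{n-1}$, let
\[ t_{ab}(x)=\log\frac{|x-b|}{|x-a|}. \]
This function is even in $x_n$. It tends to $+\infty$ at $a$, to $-\infty$ at $b$, and to $0$ at infinity. Inside $\{x_n>0\}$, the sets $\{t_{ab}<s\}$, $\{t_{ab}>s\}$ and $U_R$ are half-spaces of hyperbolic geometry. Every finite intersection of them is therefore geodesically convex, and in particular connected.

Let us check the example of the four discs. Suppose that a non-zero $Q=c_0|z|^2+c\cdot z+c_1$ is $\leq0$ on $\Gamma_D$ and $\geq0$ on $\Gamma_N$. If $Q$ vanished at a centre $z_0$, it would have a local extremum there. Then $Q=c_0|z-z_0|^2$, which cannot satisfy both inequalities. So $Q$ has strictly alternating signs at four collinear points, which is impossible in degree two.

\begin{lemma}\label{cover}
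Let $\Gamma_D,\Gamma_N$ be interlaced, and let $O$ be an open ball centred at a point $y\in\{x_n>0\}$. There are finite sets $\mathcal A\subset\Gamma_D$, $\mathcal B\subset\Gamma_N$ and a number $\varepsilon>0$ such that the sets
\[ \{x:\ t_{ab}(x)<t_{ab}(y)-2\varepsilon\},\qquad(a,b)\in\mathcal A\times\mathcal B, \]
cover $\{x_n\geq0\}\setminus O$, and one of them contains a neighbourhood of infinity.
\end{lemma}

\begin{proof}
Put $\ell_z(x)=|x-z|/|y-z|$, so that
\begin{equation}\label{ell}
t_{ab}(x)-t_{ab}(y)=\log\big(\ell_b(x)/\ell_a(x)\big).
\end{equation}
Let $x\neq y$ with $x_n\geq0$. We claim that $\ell_b(x)<\ell_a(x)$ for some $a\in\Gamma_D$ and $b\in\Gamma_N$. Otherwise, with $m=\inf_{b\in\Gamma_N}\ell_b(x)$, the polynomial $|x-z|^2-m^2|y-z|^2$ is $\leq0$ on $\Gamma_D$ and $\geq0$ on $\Gamma_N$. It then vanishes on $\R^{n-1}$, which forces $m=1$ and $x=y$.

The same argument with $m^2-|y-z|^2$, where now $m=\sup_{b\in\Gamma_N}|y-b|$, gives a pair with $t_{ab}(y)>0$. For small $\varepsilon$, this pair covers a neighbourhood of infinity. Compactness takes care of the rest.
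\end{proof}

\section{The boundary is almost flat}
In the first three subsections we fix distinct $a,b\in\R^{n-1}$ and write $t=t_{ab}$. We fix $0<\rho<|a-b|/10$, put $D_a=D(a,\rho)$ and $D_b=D(b,\rho)$, and take $R_0>\max(|a|,|b|)+\rho$.

\subsection{The weight, the reflection and the Kelvin transform}
We first move the poles of $t$ slightly out of the manifold. Choose a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\rho/4]$ and to $0$ on $[\rho/2,\infty)$. For small $\kappa>0$ and $x_n\geq0$, set
\[ \chi(x)=\chi_0(|x-a|)+\chi_0(|x-b|),\qquad x^\kappa=x+\kappa^2\chi(x)e_n,\qquad T(x)=t(x^\kappa). \]
The point $x^\kappa$ is at distance at least $\kappa^2$ from $a$ and $b$, so $T$ is smooth. Exchanging $a$ and $b$ changes $T$ into $-T$.

\begin{lemma}\label{global}
Let $\varepsilon>0$. For every sufficiently small $\kappa$ there are $R>R_0$ and $\delta>0$ with the following property. If $(M,g,q)$ has a chart satisfying \eqref{flat}, there is $\Phi\in C(M)$ with $|\Phi-T|\leq\varepsilon$ on $U_{R_0}$ such that
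\begin{equation}\label{globalest}
\norm{e^{\tau\Phi}v}_{L^2(M)}\leq C\Big(\norm{e^{\tau\Phi}Lv}_{L^2(M)}+\norm{e^{\tau\Phi}\partial_\nu v}_{L^2(D_a)}\Big)
\end{equation}
for all $v\in H^2(M)\cap H^1_0(M)$ and $\tau\geq\tau_0$. Only $C$ and $\tau_0$ depend on $(M,g,q)$.
\end{lemma}

\begin{proof}
\emph{An even weight.} Define
\[ \Psi(x)=t(x)+\kappa\Big(\tfrac12\log(1+|x-a|^2)-2\log|x-a|\Big). \]
It is even in $x_n$ and tends to $-\infty$ at infinity. Apply the Kelvin transform $y=(x-a)/|x-a|^2$, and let $b^*$ be the image of $b$. Then
\begin{equation}\label{kelvin}
\Psi=\log|y-b^*|+\kappa\log|y|+\tfrac\kappa2\log(1+|y|^2)-\log|b^*|.
\end{equation}
For $\sigma\geq0$, the Hessian of $\frac12\log(\sigma+|y|^2)$ has trace at least $2\sigma/(\sigma+|y|^2)^2$ on every $2$-plane. Under a conformal change of metric by $e^{2p}$, the Hessian of $\Psi$ changes by
\[ -dp\otimes d\Psi-d\Psi\otimes dp+(\nabla p\cdot\nabla\Psi)I, \]
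which has trace zero on every $2$-plane containing $\nabla\Psi$. Since $|dy|^2=|x-a|^{-4}|dx|^2$, we obtain in the variable $x$
\begin{equation}\label{levi}
\Lev\Psi\geq2\kappa(1+|x-a|^2)^{-2}\qquad\text{wherever }\nabla\Psi\neq0.
\end{equation}

Let $\mathcal C$ be the critical set of $\Psi$. We have
\[ |\nabla t|=\frac{|a-b|}{|x-a||x-b|},\qquad\frac{\kappa}{|x-a|}\leq|\nabla(\Psi-t)|\leq\frac{2\kappa}{|x-a|}. \]
Hence $|a-b|/(2\kappa)\leq|x-b|\leq|a-b|/\kappa$ on $\mathcal C$. In particular $\mathcal C$ is compact, and it is far from $a$ and $b$ when $\kappa$ is small. Differentiating \eqref{kelvin} in the directions orthogonal to $b^*$ shows that $\mathcal C$ lies on the line through $a$ and $b$. It also shows that, on $\mathcal C$, the second derivative of $\Psi$ is positive in every direction orthogonal to that line. As $n\geq3$, we can fix such a unit direction $e$ in $\R^{n-1}$.

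\emph{Moving the poles.} Put $\psi(x)=\Psi(x^\kappa)$. Where $\chi$ is locally constant, $\psi$ is a translate of $\Psi$. On the two shells where $\chi$ varies, $\psi-\Psi=O(\kappa^2)$ in $C^2$, while $|\nabla\Psi|$ is bounded below independently of $\kappa$. For small $\kappa$, therefore, the critical set of $\psi$ is $\mathcal C$, and \eqref{levi} gives $\Lev\psi>0$ outside it. Also $|\psi-T|\leq C\kappa|\log\kappa|\leq\varepsilon/2$ on $U_{R_0}$.

On the plane $x_n=0$, evenness gives $\partial_n\psi=0$ outside $D(a,\rho/2)\cup D(b,\rho/2)$. On $D(b,\rho/2)$ we have $\partial_n\chi=0$, and so
\[ \partial_n\psi=\kappa^2\chi\Big(\frac1{|x^\kappa-b|^2}-\frac{1+2\kappa}{|x^\kappa-a|^2}+\frac{\kappa}{1+|x^\kappa-a|^2}\Big)\geq0. \]

\emph{The critical points.} Put $\tilde\psi(x)=\psi(x+\theta e)$. If $\theta>0$ is small enough, then $|\tilde\psi-T|\leq\varepsilon$ on $U_{R_0}$, and $\partial_n\tilde\psi\geq0$ on $\R^{n-1}\setminus D_a$. Since $\psi''(e,e)>0$ on $\mathcal C$, we also have
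\[ \tilde\psi>\psi\ \text{ on }\mathcal C,\qquad\psi>\tilde\psi\ \text{ on }\mathcal C-\theta e. \]
Thus each weight is strictly the smaller one on its own critical set. Choose $H$ with $\psi\geq-H$ on $U_{R_0}$. Then choose $R>2R_0$ with $\psi,\tilde\psi\leq-H$ for $|x|\geq R/2$.

Let $v\in H^2\cap H^1_0$ be supported in $\overline{U_R}$. Take a smooth $\zeta$ that vanishes near $\mathcal C$ and equals $1$ outside a compact set on which $\psi\leq\tilde\psi-c$, with $c>0$. For small $\delta$, Lemma \ref{carleman} applied to $\zeta v$ yields
\begin{align*}
\tau^3\norm{e^{\tau\psi}v}^2+\tau\norm{e^{\tau\psi}\nabla v}^2\leq{}&C\norm{e^{\tau\psi}\Delta_gv}^2+C\tau\norm{e^{\tau\psi}\partial_\nu v}^2_{L^2(D_a)}\\
&+C\tau^3e^{-2c\tau}\big(\|e^{\tau\tilde\psi}v\|^2+\|e^{\tau\tilde\psi}\nabla v\|^2\big).
\end{align*}
The same holds with the weights exchanged. This fixes $\delta$. We add the two inequalities. For large $\tau$ the last terms, and the potential, are absorbed by the left-hand side. Define $\Phi=\max(\psi,\tilde\psi,-H)$ on $\overline{U_R}$ and $\Phi=-H$ on the rest of $M$. We have obtained
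\begin{equation}\label{localest}
\big\|e^{\tau\max(\psi,\tilde\psi)}v\big\|\leq C\Big(\norm{e^{\tau\Phi}Lv}+\norm{e^{\tau\Phi}\partial_\nu v}_{L^2(D_a)}\Big).
\end{equation}

\emph{The rest of the manifold.} For a general $v\in H^2\cap H^1_0$, the solvability of the Dirichlet problem and the bound $\Phi\geq-H$ give
\begin{equation}\label{far}
e^{-\tau H}\norm v_{H^1(M)}\leq Ce^{-\tau H}\norm{Lv}\leq C\norm{e^{\tau\Phi}Lv}.
\end{equation}
Apply \eqref{localest} to $\beta v$, where $\beta$ is supported in $|x|<R$ and equals $1$ for $|x|\leq R/2$. The commutator $[L,\beta]v$ is supported where $\Phi=-H$, so \eqref{far} bounds it. Adding \eqref{far} to the result proves \eqref{globalest}.
\end{proof}

\subsection{Existence of special solutions}
The following solutions vanish on the whole boundary outside $D_a$.

\begin{proposition}\label{special}
In the situation of Lemma \ref{global}, for each large $\tau$ there is a linear map $L^2(U_{R_0})\ni f\mapsto\varphi_\tau\in L^2(D_a)$ such that $w_\tau=Gf-P\varphi_\tau$ satisfies
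\begin{multline*}
\norm{e^{-\tau T}w_\tau}_{L^2(U_{R_0})}+\norm{e^{-\tau T}\varphi_\tau}_{L^2(D_a)}+\norm{e^{-\tau T}\partial_\nu w_\tau}_{L^2(D_b)}\\
\leq Ce^{3\varepsilon\tau}\norm{e^{-\tau T}f}.
\end{multline*}
\end{proposition}

\begin{proof}
By \eqref{globalest}, the functional
\[ \big(e^{\tau\Phi}Lv,\ e^{\tau\Phi}\partial_\nu v|_{D_a}\big)\longmapsto\int_Mfv\,dV,\qquad v\in H^2\cap H^1_0, \]
has norm at most $C\|e^{-\tau\Phi}f\|$. Extend it by zero on the orthogonal complement of its domain. The Riesz theorem gives $w_\tau$ and $\varphi_\tau$, linear in $f$, with
\begin{gather*}
\int_Mfv\,dV=\int_Mw_\tau Lv\,dV-\int_{D_a}\varphi_\tau\partial_\nu v\,dS,\\
\norm{e^{-\tau\Phi}w_\tau}+\norm{e^{-\tau\Phi}\varphi_\tau}\leq C\norm{e^{-\tau\Phi}f}.
\end{gather*}
By \eqref{green}, the identity means that $w_\tau=Gf-P\varphi_\tau$. Replacing $\Phi$ by $T$ costs a factor $e^{2\varepsilon\tau}$, and this bounds the first two terms. For the third, cover $\overline{D_b}$ by finitely many small half-balls on which $T$ oscillates by at most $\varepsilon$. On each of them, use \eqref{elliptic} and the trace theorem.
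\end{proof}

\subsection{Relating the solutions on the two manifolds}
Given $s<s'$, set
\[ X=U_{R_0}\cap\{t<s\},\qquad Y=U_{R_0}\cap\{t>s'\}. \]
The flat boundary of $X$ contains a disc about $b$, and that of $Y$ contains a disc about $a$. The next result says that the Cauchy data of $G_1f$ near $b$ can be continued on the second manifold almost up to the level of the source $f$.

\begin{proposition}\label{transfer}
There are $R,\delta>0$, depending only on $a,b,\rho,R_0,s,s'$, with the following property. For every $(R,\delta)$-flat pair with $D_a\sim D_b$, there are bounded operators $K:L^2(Y)\to L^2(X)$ and $K':L^2(X)\to L^2(Y)$ such that:
\begin{itemize}
\item[(a)] $\int_Xf'\,Kf\,dV_{g_2}=\int_Yf\,K'f'\,dV_{g_1}$.
\item[(b)] For each $f$ there is a sequence $\varphi_\tau\in L^2(D_a)$, supported in $\{t>s'\}$, with $P_1\varphi_\tau\to G_1f$ and $P_2\varphi_\tau\to Kf$ in $L^2(X)$.
\item[(c)] $Kf$ solves $L_2u=0$ in $X$, vanishes on the flat boundary of $X$, and has the same normal derivative as $G_1f$ near $b$.
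\item[(d)] $K'f'$ solves $L_1u=0$ in $Y$, vanishes on the flat boundary of $Y$, and has the same normal derivative as $G_2f'$ near $a$.
\end{itemize}
\end{proposition}

\begin{proof}
Decrease $\rho$ so that $t>s'$ on $\overline{D_a}$ and $t<s$ on $\overline{D_b}$. Let $10\varepsilon=s'-s$. Truncations of $t$ are uniformly continuous. We can therefore choose $\kappa$ in Lemma \ref{global} so small that
\[ T\leq s+\varepsilon\ \text{ on }X,\qquad T\geq s'-\varepsilon\ \text{ on }Y. \]

Let $f\in L^2(Y)$ and $f'\in L^2(X)$ have norm at most one, and let $\tau$ run through the large integers. Apply Proposition \ref{special} on $M_1$. Apply it also on $M_2$, with $a,b$ exchanged and the same $\kappa$. We obtain
\[ w_\tau=G_1f-P_1\varphi_\tau,\qquad w'_\tau=G_2f'-P_2\varphi'_\tau, \]
with $\varphi_\tau\in L^2(D_a)$, $\varphi'_\tau\in L^2(D_b)$, and
\begin{equation}\label{bounds}
\begin{aligned}
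\norm{e^{-\tau T}\varphi_\tau}_{L^2(D_a)}+\norm{e^{-\tau T}\partial_\nu w_\tau}_{L^2(D_b)}&\leq Ce^{\tau(4\varepsilon-s')},\\
\norm{e^{\tau T}\varphi'_\tau}_{L^2(D_b)}+\norm{e^{\tau T}\partial_\nu w'_\tau}_{L^2(D_a)}&\leq Ce^{\tau(4\varepsilon+s)}.
\end{aligned}
\end{equation}
The interior bounds of that proposition give
\begin{equation}\label{interior}
\norm{w_\tau}_{L^2(X)}+\norm{w'_\tau}_{L^2(Y)}\leq Ce^{-5\varepsilon\tau}.
\end{equation}

By \eqref{green},
\begin{align*}
\int_Xf'\,P_2\varphi_\tau\,dV_{g_2}&=-\int_{D_a}\varphi_\tau\,\partial_\nu w'_\sigma\,dS-\int_{D_a}\varphi_\tau\,\Lambda_2\varphi'_\sigma\,dS,\\
\int_Yf\,P_1\varphi'_\sigma\,dV_{g_1}&=-\int_{D_b}\varphi'_\sigma\,\partial_\nu w_\tau\,dS-\int_{D_b}\varphi'_\sigma\,\Lambda_1\varphi_\tau\,dS.
\end{align*}
The last terms in these two lines are equal, because $D_a\sim D_b$ and the maps $\Lambda_j$ are symmetric. For $|\tau-\sigma|\leq1$, \eqref{bounds} then gives
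\[ \Big|\int_Xf'\,P_2\varphi_\tau\,dV_{g_2}-\int_Yf\,P_1\varphi'_\sigma\,dV_{g_1}\Big|\leq Ce^{-2\varepsilon\tau}. \]
Compare the index pairs $(\tau,\tau)$, $(\tau+1,\tau)$ and $(\tau,\tau+1)$. It follows that $f\mapsto P_2\varphi_\tau|_X$ and $f'\mapsto P_1\varphi'_\tau|_Y$ converge in operator norm. Their limits $K$ and $K'$ satisfy (a), and \eqref{interior} gives (b).

Finally, $P_1\varphi_\tau$ and $P_2\varphi_\tau$ vanish on the flat boundary of $X$ and have the same normal derivative on $D_b$. Thus (c) follows from (b) and \eqref{elliptic}. The proof of (d) is the same.
\end{proof}

An $(R,\delta)$-flat pair is also flat for smaller $R$ and larger $\delta$. Any finite number of applications of Proposition \ref{transfer} can therefore be made with common constants.

\subsection{Proof for three electrodes}
We begin with a rule that produces new measurements from known ones.

\begin{lemma}\label{rule}
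Let $a,b,x,y\in\R^{n-1}$ be distinct, with $t_{ab}(x)<t_{ab}(y)$, and let $\rho>0$. There are $\rho',R,\delta>0$ such that, for every $(R,\delta)$-flat pair, the relations
\[ D(a,\rho)\sim D(b,\rho),\qquad D(y,\rho)\sim D(b,\rho),\qquad D(a,\rho)\sim D(x,\rho) \]
imply $D(y,\rho')\sim D(x,\rho')$.
\end{lemma}

\begin{proof}
Decrease $\rho$ so that $\rho<|a-b|/10$ and the four discs have disjoint closures. Take $R_0$ large, and choose $t_{ab}(x)<s<s'<t_{ab}(y)$. Let $\rho'<\rho$ be so small that $D(x,\rho')$ and $D(y,\rho')$ lie in the flat boundaries of $X$ and $Y$, respectively.

Given $\varphi\in C^\infty_c(D(y,\rho'))$, take a smooth extension $u_0$ of $\varphi$ whose support in $\{x_n>0\}$ lies in $Y$. Put $f=-L_1u_0$. Then $P_1\varphi=u_0+G_1f$, so $P_1\varphi=G_1f$ in $X$.

By Proposition \ref{transfer}(c), $Kf$ has the Cauchy data of $P_1\varphi$ near $b$. By the second relation, these are also the Cauchy data of $P_2\varphi$. Since $X$ is connected, $Kf=P_2\varphi$ in $X$. The sequence in (b) therefore satisfies
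\[ P_1\varphi_\tau\to P_1\varphi,\qquad P_2\varphi_\tau\to P_2\varphi\qquad\text{in }L^2(X). \]
The third relation gives $\Lambda_1\varphi_\tau=\Lambda_2\varphi_\tau$ on $D(x,\rho')$. Using \eqref{elliptic} to pass to the limit, we get $\Lambda_1\varphi=\Lambda_2\varphi$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\mathcal S$ be the support of the Schwartz kernel of $\Lambda_1-\Lambda_2$ over the common flat face. It is a symmetric set. Choose $z$ and $0<\eta\leq1$ with $\overline{D(z,10\eta)}\subset\Gamma_1$, and put $\Gamma=D(z,\eta/2)$.

\emph{Step 1.} We show that, for suitable $R$ and $\delta$,
\begin{equation}\label{step1}
x,y\in\overline{D(z,10\eta)},\quad|x-y|\geq\eta\quad\Longrightarrow\quad(x,y)\notin\mathcal S.
\end{equation}
Fix such $x,y$ and any $b\in\Gamma_3$. The function $a\mapsto|x-a|/|y-a|$ is not constant on $\Gamma_2$, so $t_{ab}(x)\neq t_{ab}(y)$ for some $a\in\Gamma_2$. After exchanging $x$ and $y$ if necessary, Lemma \ref{rule} applies. It excludes from $\mathcal S$ a neighbourhood of $(x,y)$ that does not depend on the flat pair. Finitely many such neighbourhoods cover the compact set in \eqref{step1}.

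\emph{Step 2.} We now pass to arbitrarily small distances. Let $R_*,\delta_*$ be the constants of Lemma \ref{rule} for the configuration
\[ b=-e_1,\qquad x=0,\qquad y=e_1,\qquad a=2e_1,\qquad\rho=1/4, \]
in which $t_{ab}(x)=-\log2$ and $t_{ab}(y)=\log2$. Its three hypotheses involve only pairs of points of $D(0,3)$ at distance at least $3/2$. We require in addition that $R\geq|z|+10+R_*$ and $\delta\leq\delta_*$.

Let $x\in D(z,10\eta)$ and $0<d=|x-y|\leq1$. Translate the charts to $x$, rotate the tangential variables, and dilate by $1/d$, so that $y$ becomes $e_1$. The new charts are $(R_*,\delta_*)$-flat. Hence, if $(x,y)\in\mathcal S$, there is $(x',y')\in\mathcal S$ with
\[ x',y'\in D(x,3d),\qquad|x'-y'|\geq\tfrac32d. \]

Suppose that $\mathcal S$ contained a pair of distinct points of $\Gamma$. Iterate the construction until the distance first reaches $\eta$. The preceding distances grow at least by the factor $3/2$, so their sum is less than $3\eta$. All the points therefore remain in $D(z,10\eta)$, and the last pair contradicts \eqref{step1}. Thus $\Lambda_1-\Lambda_2$ is a local operator on $\Gamma$.

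\emph{Step 3.} Let $\Lambda_j^0$ and $P^0_j$ correspond to $g_j$ and the zero potential. The operator $\Lambda_j-\Lambda^0_j=-\partial_\nu G_jq_jP_j^0$ maps $L^2$ into $H^{1/2}$, so it is compact on $L^2$. The induced metrics agree. By the symbol computation of Lee and Uhlmann \cite{LU}, the operator $\Lambda_1^0-\Lambda_2^0$ on $\Gamma$ is then pseudodifferential of order $0$, with principal symbol
\[ p(x,\xi)=\tfrac14\big(\operatorname{tr}k-k(\xi,\xi)\big)\quad\text{for }|\xi|=1,\qquad k=\partial_n(h_1-h_2)|_{x_n=0}. \]
Here traces, lengths and the identification of vectors with covectors refer to the induced metric. Equality of the mean curvatures says that $\operatorname{tr}k=0$. Hence $p(x,\cdot)$ has mean zero on the unit sphere.

Being local and locally bounded on $L^2$, the operator $\Lambda_1-\Lambda_2$ is multiplication by a function $m$ on $\Gamma$. Apply it to $e^{i\lambda x\cdot\xi}\varphi$, with $\varphi\in C_c^\infty(\Gamma)$, and let $\lambda\to\infty$. The compact terms disappear, and we find $m(x)=p(x,\xi)$ for every direction $\xi$. Averaging over $\xi$ gives $m=0$.
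\end{proof}

\subsection{Proof for two interlaced sets}
\begin{proof}[Proof of Theorem \ref{two}]
Choose an open ball $O$, with centre $y$, such that $\overline O\subset V$. Take $\mathcal A,\mathcal B,\varepsilon$ from Lemma \ref{cover}, and add the centre $b_0$ of $\Gamma$ to $\mathcal B$. Choose $R_0$ so large that $\Gamma_D,\Gamma_N,V$ lie in $\{|x|<R_0/2\}$ and one of the sets of that lemma contains $\{|x|\geq R_0/2\}$.

For each $(a,b)\in\mathcal A\times\mathcal B$, apply Proposition \ref{transfer} with
\[ s=t_{ab}(y)-2\varepsilon,\qquad s'=t_{ab}(y)-\varepsilon. \]
This fixes $R$ and $\delta$. Denote the resulting objects by $X_{ab},Y_{ab},K_{ab},K'_{ab}$. Let $O'\subset O$ be a ball about $y$ contained in every $Y_{ab}$, and let $f\in L^2(O')$.

We claim that the functions $u_{ab}=K_{ab}f$ agree on the intersections of their domains. There are three cases.

Suppose first that the pairs are $(a,b)$ and $(a',b)$. By (c), $u_{ab}$ and $u_{a'b}$ have the same Cauchy data near $b$. They agree on $X_{ab}\cap X_{a'b}$, since this set is connected.

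Suppose next that the pairs are $(a,b)$ and $(a,b')$. Let $f'\in L^2(X_{ab}\cap X_{ab'})$. By (d) and unique continuation, $K'_{ab}f'=K'_{ab'}f'$ on the connected set $Y_{ab}\cap Y_{ab'}$, which contains $O'$. By (a), $\int f'(u_{ab}-u_{ab'})\,dV_{g_2}=0$. Thus $u_{ab}=u_{ab'}$ on $X_{ab}\cap X_{ab'}$.

In general, let $x\in X_{ab}\cap X_{a'b'}$, and assume without loss of generality that $\ell_a(x)\geq\ell_{a'}(x)$. By \eqref{ell}, $x\in X_{ab'}$. Hence $u_{ab}=u_{ab'}=u_{a'b'}$ near $x$. This proves the claim.

By Lemma \ref{cover}, we have obtained a single solution $u$ of $L_2u=0$ in $U_{R_0}\setminus\overline O$, locally $H^2$ up to the flat face and vanishing on it. We extend it to all of $M_2$.

On $U_{R_0}\setminus U_{R_0/2}$ it coincides with one of the $u_{ab}$. By (b), it is there a limit of solutions $P_2\varphi_\tau$ with $\varphi_\tau$ supported in $\Gamma_D$. Let $\beta\in C^\infty(M_2)$ vanish on $U_{2R_0/3}$ and equal $1$ outside $\overline{U_{3R_0/4}}$. Then
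\[ \beta P_2\varphi_\tau=G_2[L_2,\beta]P_2\varphi_\tau, \]
and by \eqref{elliptic} the right-hand side converges in $H^2(M_2)$. So $u$ extends to a solution in $M_2\setminus\overline O$ that vanishes on $\partial M_2$.

In the connected set $V\setminus\overline O$ we have $L_1=L_2$, and $u$ and $G_1f$ have the same Cauchy data near $b_0$. Hence they agree in that set. Extend $u$ by $G_1f$ to $\overline O$. Now $u\in H^2(M_2)\cap H^1_0(M_2)$ and $L_2u=f$, so $u=G_2f$. We have proved that
\[ G_1f=G_2f\ \text{ in }V\qquad\text{for every }f\in L^2(O'). \]

Let $\varphi\in C^\infty_c(\Gamma)$. By \eqref{green}, $P_1\varphi=P_2\varphi$ in $O'$, and by unique continuation the same holds in $V$. Taking normal derivatives on $\Gamma$ gives $\Gamma\sim\Gamma$.
\end{proof}

\section{The boundary is curved}
\begin{proof}[Proof of Corollary \ref{metrics}]
Dilate the boundary normal coordinates by $1/r$. The tangential part of $g_j$ becomes $h_j(rx)$. If $rR\leq1/E$, it is defined on $\overline{U_R}$ and satisfies
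\[ |h_j(rx)-I|+|\nabla(h_j(rx))|\leq Er(R+1). \]
For $r<r_0$ the pair is therefore $(R,\delta)$-flat, with the constants of Theorem \ref{three} or Theorem \ref{two}. We obtain $r\Gamma\sim r\Gamma$. Since the boundary measures agree, so do the energy forms $\int\varphi'\Lambda_j\varphi\,dS$ on $r\Gamma$. Theorem A gives $F$ with $g_1=F^*g_2$ and $F=\mathrm{id}$ on $r\Gamma$.

To see that $F$ fixes the electrodes, suppose that $F=\mathrm{id}$ on an open set $W\neq\emptyset$ of the boundary chart and that $W'\sim W$. For $\varphi\in C_c^\infty(W')$, the $g_1$-harmonic functions $P_1\varphi$ and $(P_2\varphi)\circ F$ have the same Cauchy data on $W$, so they coincide. Thus $\varphi=\varphi\circ F$ for all such $\varphi$, and $F=\mathrm{id}$ on $W'$. Starting from $r\Gamma$, two such steps reach every electrode.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conductivities}]
Use the Euclidean metric on both sides, with $q_j=\gamma_j^{-1/2}\Delta\gamma_j^{1/2}$. The Dirichlet problems are uniquely solvable. The map $\Lambda_{\gamma_j}$ of the conductivity equation satisfies
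\begin{equation}\label{liouville}
\Lambda_{\gamma_j}\varphi=\gamma_j^{1/2}\Lambda_j(\gamma_j^{1/2}\varphi)-\tfrac12(\partial_\nu\gamma_j)\varphi.
\end{equation}
Hence the two Schr\"odinger operators have the same data between distinct electrodes. After the dilation above, Theorem \ref{three} or Theorem \ref{two} gives $r\Gamma\sim r\Gamma$. On $r\Gamma$ the conductivities and their normal derivatives agree. By \eqref{liouville}, so do their local data.

The metric $\gamma_j^{2/(n-2)}|dx|^2$ has the energy form $\int\gamma_j\nabla u\cdot\nabla v\,dx$. Theorem A therefore yields an isometry $F$ between these two metrics that fixes $r\Gamma$ pointwise. This map is conformal, so by Liouville's theorem it is a M\"obius transformation. A M\"obius transformation fixing a piece of hypersurface is the identity, or the reflection in a sphere or plane containing that piece. A reflection would exchange the two sides of $r\Gamma$. Hence $F=\mathrm{id}$ and $\gamma_1=\gamma_2$.

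Finally, let $\Omega$ be a ball with three arbitrary disjoint electrodes. Shrink them so that their closures miss some point of $\partial\Omega$. A Kelvin transform centred at that point, followed by a rigid motion, gives a map $\mathcal K$ of $\Omega$ onto $\{x_n>0\}$ under which the electrodes have bounded images. Take $R$ from Theorem \ref{three} for these images.

Choose a smooth metric $g=\lambda^2|dx|^2$ on $\overline\Omega$ that equals $\mathcal K^*|dx|^2$ near $\mathcal K^{-1}(\overline{U_R})$. The equations become $\operatorname{div}_g(\tilde\gamma_j\nabla_gu)=0$, with $\tilde\gamma_j=\lambda^{2-n}\gamma_j$, and the $\tilde\gamma_j$ inherit the hypotheses on the $\gamma_j$. In the chart $\mathcal K$, the metric $g$ satisfies \eqref{flat} with $\delta=0$. The preceding proof now applies with $q_j=\tilde\gamma_j^{-1/2}\Delta_g\tilde\gamma_j^{1/2}$, and no dilation is needed.
\end{proof}

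\end{document}
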